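# How Many Receivers Can Feedback Help? Delay Limits of Wireless Multicast Near Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter streams packets to $n$ receivers over independent erasure channels, at a rate $\epsilon$ below capacity. Moving window network coding delivers them in order with average delay $O(\epsilon^{-2})$ for every $n$, whereas a lone receiver that acknowledges its packets needs only $\Theta(\epsilon^{-1})$. We determine how large the audience can be before feedback stops helping. We construct a linear code with delay $O(\sqrt{\log n}/\epsilon)$, uniformly in $n$ and $\epsilon$. We also prove that every code, linear or not and with unlimited feedback about erasures, has delay $\Omega(\min\{\epsilon^{-1}+\log n,\epsilon^{-2}\})$. Hence delay $o(\epsilon^{-2})$ is achievable if and only if $\log n=o(\epsilon^{-2})$. Our code splits packets into pieces, and for linear codes this is necessary: codes that combine whole packets have delay $\Omega(\epsilon^{-2})$ as soon as $n\ge\epsilon^{-6}$.

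## I. Introduction

A receiver of a live stream can use a packet only after it has all earlier ones. In wireless multicast this is hard to arrange quickly, because different receivers lose different packets. At a rate $\epsilon$ below capacity, almost every transmission must nevertheless be useful to almost everyone.

One family of designs chooses coding coefficients without regard to individual losses. The moving window code MWNC-AF of Wu, Sun, Yang, Srinivasan and Shroff [1] is of this kind. It has constant feedback overhead, and its average delay is of order $\epsilon^{-2}$ for any number $n$ of receivers.

A second family adapts the coefficients to acknowledgments from every receiver. With one or two receivers this lowers the delay to order $\epsilon^{-1}$ [2], [3], and the same order was conjectured for each fixed $n$ [2], [4]. In simulations, however, the advantage fades as $n$ grows [5]. At $n=100$, the comparison in [1] found almost none.

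**Is feedback inherently useless for a large audience?** We show that it becomes useless only when the audience is exponentially large in $\epsilon^{-2}$. The contributions are as follows.

- We construct a deterministic linear scheme in which every receiver has average in-order delay $O(\sqrt{\log n}/\epsilon)$. The constant depends only on the erasure probability. (Theorem 1)
- We prove that every scheme has delay $\Omega(\min\{\epsilon^{-1}+\log n,\epsilon^{-2}\})$. Thus MWNC-AF is order-optimal among all schemes exactly when $\log n=\Omega(\epsilon^{-2})$. (Theorem 2, Corollary 1)
- We prove that linear schemes with $\ell$ pieces per packet have delay $\Omega(\min\{n^{1/3}/\ell,\epsilon^{-2}\})$. The earlier designs have $\ell=1$, so no choice of their coefficients can preserve the gain beyond polynomially many receivers. (Theorem 3)

Section II reviews earlier work. Section III gives the model and the scheme, Section IV states the results, and Section V concludes. The proofs are in the appendices.

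## II. Related Work

Batch codes need batches of size growing like $\log n$ to sustain a fixed throughput [6]. Under any scheme the transmitter's queue also grows at least logarithmically [7]. The delay of an individual receiver need not grow, as sliding-window codes show [1]; see [8] for related point-to-point codes. With reception probability $\gamma$, the bound in [1, Theorem 2] is $\gamma(1-\gamma)/(2\epsilon^2)+O(1/\epsilon)$.

Among feedback codes, the two-receiver scheme of Durvy, Fragouli and Thiran [3] has the same order of delay as single-user retransmission. Sundararajan, Shah and Médard [2] proposed a three-receiver code, and Sundararajan, Sadeghi and Médard [4] proposed one for general $n$. Both papers conjecture delay $O(1/\epsilon)$ on the evidence of simulations. Theorem 1 attains this order for each fixed $n$ with a different code, but its main point is the dependence on $n$. Rate control is studied in [5], [9], and the smoothness of in-order delivery in [10]. We know of no published $o(\epsilon^{-2})$ bound for growing $n$, nor of a published $\Omega(\epsilon^{-2})$ converse that allows unlimited feedback.

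Our construction is inspired by amortized secret sharing. Applebaum and Arkis [11] and Applebaum et al. [12] showed that, with very long secrets, one can cheaply prescribe which sets of a given size are authorized. We need a rank gap that grows with the distance between the sets, and we obtain it by a different, polynomial construction. Its dimension count across the middle of a grading resembles one used for Hilbert–Kunz functions [13]. The selection of innovative packets by avoiding $n$ subspaces is standard [2].

## III. System Model

### A. Channel Model

In each slot $t$ the transmitter broadcasts one packet $x[t]$. Each of $n\ge2$ receivers obtains it with probability $\gamma\in(0,1)$, independently across receivers and slots.

The data packets $p_1,p_2,\dots$ are independent and uniform on a finite alphabet $\mathcal A$, which the designer chooses and which is also the alphabet of $x[t]$. Injection is constant, as in [1]: the first $A[t]=\lfloor\lambda t\rfloor$ packets are available in slot $t$. We assume $\gamma/2\le\lambda<\gamma$ and put $\epsilon=\gamma-\lambda$. The letters $c,C$ denote positive constants that depend only on $\gamma$ and may change from line to line.

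A *scheme* computes $x[t]$ from the available packets. The encoding map may depend on all earlier erasures at all receivers, and on common randomness. As in [1], [2], the receivers know the encoding maps at no charge. For our scheme it suffices to relay the acknowledgments to them.

A scheme is *linear with $\ell$ pieces* if each packet consists of $\ell$ equally long vectors over a field $\mathbb F_q$, and each transmitted piece is a linear combination of data pieces.

Packet $m$ is *delivered* to receiver $i$ once the packets it has received determine $p_1,\dots,p_m$, whatever their values. Let $D_{i,m}\ge1$ count the slots from its arrival to its delivery, inclusive. Define

$$\overline D_i=\limsup_{M\to\infty}\frac1M\sum_{m\le M}\mathbb E D_{i,m},\qquad \overline D=\frac1n\sum_{i=1}^n\overline D_i .$$

Let $D^*(n,\epsilon)$ be the infimum of $\overline D$ over all alphabets and schemes.

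### B. Multicast Transmission Design

*1) A code fitted to the erasures.* Consider a batch of $k$ packets. Let $F_s$ be the $\ell$-dimensional space of linear forms in the pieces of packet $s$. Put $F_S=\bigoplus_{s\in S}F_s$ and $F=F_{[k]}$. For a subspace $Z\subseteq F$, define

$$\Lambda_Z(S)=\frac1\ell\dim\big(F/(Z+F_S)\big).$$

A receiver holding the packets in $S$ would still lack $\Lambda_Z(S)$ packets' worth of information after learning $Z$. For the parity checks of an MDS code, this depends only on $|S|$. The next lemma lets us set it separately for each receiver.

**Lemma 1.** *Let $k\ge3$, $1\le h<k$ and $1\le b\le k-h$ be integers. Put*

$$\delta=\frac{b}{4\sqrt k},\qquad \ell=k\binom{k^3+k-2}{k-2}.$$

*Let $B_1,\dots,B_n$ be $h$-subsets of $[k]$. Let $I\subseteq[n]$ satisfy $|B_i\setminus B_j|\ge b$ for all $i\in I$ and $j\ne i$. Over any field there is a subspace $Z$ with*

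$$\Lambda_Z(\emptyset)\ge h-1,\qquad \Lambda_Z(B_i)=0\ \ (i\notin I),\qquad \delta\le\Lambda_Z(B_i)\le\delta+1\ \ (i\in I).$$

*Proof.* See Appendix E. ∎

We use the lemma with $q\ge n$ and

$$k=\lceil k_0\log n\rceil,\qquad h=\lfloor\gamma k\rfloor,\qquad b=\lfloor\gamma(1-\gamma)k/2\rfloor .$$

We also put $R=\lceil K/(\epsilon\sqrt k)\rceil$. The large constants $k_0,K$ depend only on $\gamma$. One further integer parameter, $g=O(\sqrt k)$, is fixed in Lemma 3.

*2) Encoder.* Let $t_r=\lceil rk/\lambda\rceil$. *Round* $r\ge1$ occupies the slots $(t_r,t_{r+1}]$, of which there are at least $k$. It introduces batch $r$, the packets $(r-1)k+1,\dots,rk$, all of which have arrived.

Rounds are grouped into *epochs*. Epoch $J\ge1$ has $l_JR$ rounds, where $2^{l_J-1}$ is the largest power of two dividing $J$. The occasional long epochs serve receivers that are unusually far behind.

Let $U$ be the space of forms in the packets introduced so far, and let $V_i\subseteq U$ be the forms known to receiver $i$. The transmitter maintains a subspace $G\subseteq U$, called the *pool*. At the start of each epoch it resets $G:=U$.

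The epoch *succeeds* for receiver $i$ if $G\subseteq V_i$ at its start or at the end of one of its rounds. The receiver is *active* until that happens, and *inactive* for the rest of the epoch. Each round has four steps.

1. Send the new batch uncoded and add its space $F$ to $U$. Let $S_i\subseteq[k]$ be the set that receiver $i$ acknowledges.
2. Turn each $S_i$ into an $h$-set $B_i$ by a fixed rule, only adding or only deleting elements. Call $i$ *isolated* if $|B_i\setminus B_j|\ge b$ for all $j\ne i$. Apply Lemma 1 with $I$ the set of active isolated receivers, and set $G:=G+Z$.
3. Add $g\ell$ forms of $U$ to $G$, one at a time. Choose each outside $V_i+G$ for every $i$ with $V_i+G\ne U$.
4. In each remaining slot send $\ell$ forms $f_1,\dots,f_\ell\in G$. Choose $f_j$ outside $V_i+\langle f_1,\dots,f_{j-1}\rangle$ for every $i$ for which that space does not contain $G$.

Steps 3 and 4 are possible because $n\le q$ proper subspaces cannot cover a vector space over $\mathbb F_q$.

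*3) Decoder.* Receivers use Gaussian elimination. The pool contains all batches of earlier epochs, so a successful epoch delivers all of them. At the end of round $r$, let

$$Q_i[r]=\frac1\ell\dim(U/V_i),\qquad Y_i[r]=\frac1\ell\dim\big(U/(V_i+G)\big).$$

Thus $Q_i$ is the receiver's backlog, and $Y_i\le Q_i$ is the part of it that the pool cannot repair. Equality holds exactly when $G\subseteq V_i$.

Let $\xi_i[r]$ be the number of packets received in round $r$, minus $k$. Let $\zeta_i[r]=\Lambda_Z(S_i)-g$.

**Lemma 2.** *We have $Q_i[0]=0$ and*

$$Y_i[r]=(Y_i[r-1]+\zeta_i[r])^+,\qquad Q_i[r]=\max\{Q_i[r-1]-\xi_i[r],\,Y_i[r]\},\tag{1}$$

*where $Y_i[r-1]$ is read as $0$ if round $r$ opens an epoch.*

*Proof.* See Appendix F. ∎

*Remark 1.* The backlog is typically of order $1/\epsilon$, and a moving window code waits about $\epsilon^{-2}$ slots for it to vanish. Here the transmitter raises $Y_i$ by about $\sqrt k$ per round until it meets $Q_i$, which takes about $\sqrt k/\epsilon$ slots. It then lets $Y_i$ fall, so that the packets of step 4 become useful to that receiver again.

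## IV. Performance Analysis

### A. Achievable Delay

**Theorem 1.** *For all $n\ge2$, $\lambda\in[\gamma/2,\gamma)$ and prime powers $q\ge n$, there is a deterministic linear scheme over $\mathbb F_q$, with $n^{O(\log\log n)}$ pieces per packet, such that every receiver satisfies*

$$\overline D_i\le C\min\left\{\frac{\sqrt{\log n}}{\epsilon},\ \frac1{\epsilon^2}\right\}.$$

*Proof.* See Appendix B. ∎

The bound extends to unequal channels, with $\gamma$ the smallest reception probability, since better receivers can discard packets at random.

### B. Limits of Feedback

**Theorem 2.** *For all $n\ge2$ and $\lambda\in[\gamma/2,\gamma)$, every scheme satisfies*

$$\overline D\ge c\min\left\{\frac1\epsilon+\log n,\ \frac1{\epsilon^2}\right\}.$$

*Proof.* See Appendix C. ∎

The two theorems give $c\min\{\epsilon^2\log n,1\}\le\epsilon^2D^*\le C\min\{\sqrt{\epsilon^2\log n},1\}$. This locates the threshold.

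**Corollary 1.** *Along any sequence of pairs $(n,\epsilon)$,*

$$D^*(n,\epsilon)=o(\epsilon^{-2})\quad\Longleftrightarrow\quad\log n=o(\epsilon^{-2}).$$

*If $\log n=\Omega(\epsilon^{-2})$, then $D^*=\Theta(\epsilon^{-2})$. If $\epsilon\to0$ and $\log n=\epsilon^{-o(1)}$, then $D^*=\epsilon^{-1-o(1)}$.*

### C. The Need to Split Packets

**Theorem 3.** *Every linear scheme with $\ell$ pieces per packet, over any finite field, satisfies*

$$\overline D\ge c\min\left\{\frac{n^{1/3}}{\ell},\ \frac1{\epsilon^2}\right\}.$$

*Proof.* See Appendix D. ∎

For example, take $n=\lceil\epsilon^{-6}\rceil$. The best linear code on whole packets has delay $\Theta(\epsilon^{-2})$, while Theorem 1 gives $O(\epsilon^{-1}\sqrt{\log(1/\epsilon)})$. In general, a linear scheme with delay $o(\epsilon^{-2})$ needs $\ell\gg\epsilon^2n^{1/3}$.

## V. Conclusions

Feedback improves the order of multicast delay precisely when $\log n=o(\epsilon^{-2})$. Beyond that point the constant-feedback code of [1] is order-optimal. Below it, each receiver can come within a factor $O(\sqrt{\log n})$ of the delay it would have alone.

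We have not determined the exact order of $D^*$ for $1\ll\log n\ll\epsilon^{-2}$, where our bounds differ by a factor of at most $O(\sqrt{\log n})$. The scheme also uses individual acknowledgments and quasi-polynomially many pieces per packet, so it establishes a limit rather than a practical protocol.

## Appendix A. Preliminaries

We use two standard inequalities. First, let $f$ be a function of $L$ independent bits that changes by at most $1$ when one bit changes. Then [15]

$$\mathbb E e^{\alpha(f-\mathbb Ef)}\le e^{\alpha^2L/8}\qquad(\alpha\in\mathbb R).\tag{2}$$

Second, the *maximal inequality* says that a nonnegative supermartingale started at $y$ ever exceeds $x$ with probability at most $y/x$.

For the analysis of the scheme, fix a receiver $i$ and drop its index. Write $\mathbb E_r$ for expectation given all erasures before round $r$. Put $\zeta^0[r]=(h-|S_i|)^+-g$. These variables are i.i.d. across rounds.

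**Lemma 3.** *There is $a=a(\gamma)\in(0,1)$ such that, for every sufficiently large $k_0$, some integer $0\le g\le C\sqrt k$ has the following properties.*

1. *$\mathbb E\zeta^0[r]\le-a\sqrt k$, and always $|\zeta[r]-\zeta^0[r]|\le\delta+1$.*
2. *In an inactive round, $\zeta[r]\le\zeta^0[r]$.*
3. *In an active round, $\mathbb E_r\zeta[r]\ge a\sqrt k$.*

*Proof.* See Appendix G. ∎

Let $\mu=\epsilon k/\lambda$ and $\Xi(s,r]=\sum_{s<u\le r}\xi[u]$. The $\xi[u]$ are independent, and the definition of $t_r$ gives

$$|\mathbb E\,\Xi(s,r]-(r-s)\mu|\le1.\tag{3}$$

We take $k_0$ large enough that $\sqrt k\ge4/a$. We use the scheme only when

$$\epsilon\sqrt k\le a\gamma/8,\tag{4}$$

in which case $|\mathbb E\xi[r]|\le\mu+1\le a\sqrt k/2$.

Consider an epoch with rounds $r_0+1,\dots,r_1$. Put $Q_0=Q[r_0]$, and read $Y[r_0]$ as $0$. Define

$$\Delta[r]=\begin{cases}\xi[r]+Y[r]-Y[r-1]&\text{in an active round},\\ \xi[r]+\zeta[r]&\text{in an inactive round},\end{cases}\qquad X[r]=\sum_{r_0<u\le r}\Delta[u].$$

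Let $\sigma$ be the first $r\in[r_0,r_1]$ with $Q[r]=Y[r]$, and let $\sigma=\infty$ if the epoch fails. Round $r$ is active exactly when $\sigma\ge r$. By (1), $Q[r]-Y[r]=(Q_0-X[r])^+$ for $r\le\sigma$. Hence $\sigma$ is the first time $X$ reaches $Q_0$. The *overshoot* of the epoch is

$$w=\Big(\max_{r_0\le r\le r_1}X[r]-Q_0\Big)^+ .$$

By (1), $\zeta[r]\le Y[r]-Y[r-1]\le\zeta[r]^+$. So Lemma 3 gives $\mathbb E_r\Delta[r]\ge a\sqrt k/2$ in active rounds and $\mathbb E_r\Delta[r]\le-a\sqrt k/2$ in inactive rounds. By (2), both $\mathbb E_re^{|\Delta[r]|/\sqrt k}$ and $\mathbb Ee^{|\zeta^0[r]|/\sqrt k}$ are at most $C$.

Choose a small constant $\beta>0$, and put $\theta=\beta/\sqrt k$ and $\eta=a\beta/4$. Second-order Taylor expansion, and truncation at a large constant $M_0$, give

$$\begin{aligned}
&\text{active:}&&\mathbb E_re^{-\theta\Delta[r]}\le e^{-\eta},\qquad \mathbb E_r\min\{\theta\Delta[r],M_0\}\ge\eta,\qquad \mathbb E_re^{\theta\Delta[r]}\le C;\\
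&\text{inactive:}&&\mathbb E_re^{\theta\Delta[r]}\le1;\\
&\text{always:}&&\mathbb Ee^{\theta\zeta^0[r]}\le1.
\end{aligned}\tag{5}$$

None of these constants depends on $K$.

## Appendix B. Proof of Theorem 1

Assume (4) first. We need two lemmas, whose constants $c,C$ do not depend on $K$.

**Lemma 4.** *For every epoch and every $x\ge0$,*

$$\mathbb P(w>x\mid\text{erasures before the epoch})\le Ce^{-\theta x},\qquad \mathbb P(\sigma=\infty,\ Q_0\le x)\le e^{\theta x-\eta(r_1-r_0)}.$$

*Proof.* See Appendix H. ∎

**Lemma 5.** *If $K$ is sufficiently large, then $\mathbb P(Q_0>x)\le Ce^{-c\epsilon x}$ for every epoch and every $x\ge0$.*

*Proof.* See Appendix I. ∎

Apply both lemmas to epoch $J$ with $x=\eta l_JR/(2\theta)$. Since $\epsilon\sqrt kR\ge K$ and $R\ge K$,

$$\mathbb P(\text{epoch }J\text{ fails})\le Ce^{-c\epsilon x}+e^{-\eta l_JR/2}\le Ce^{-cKl_J}.$$

Fix $K$ so that this is at most $C8^{-l_J}$. Among any $y-1\ge1$ consecutive epochs, one has $l_J\ge\log_2y$. The probability that they all fail is therefore at most $Cy^{-3}$.

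A packet introduced in epoch $J$ waits at most $Ck$ slots for its round. It is delivered by the end of the first successful epoch after $J$. Its expected delay is thus at most

$$CkR\Big(l_J+\sum_{y\ge1}l_{J+y}\,y^{-3}\Big).$$

Epoch $J$ introduces $kRl_J$ packets. Also $\sum_{J\le N}l_J^2\le N\sum_{j\ge0}(j+1)^22^{-j}=12N$, so Cauchy–Schwarz gives $\sum_{J\le N}l_Jl_{J+y}\le12(N+y)$. The total expected delay of the packets in the first $N$ epochs is therefore at most $C(kR)^2N$. If packet $M$ lies in epoch $N$, then $M>(N-1)kR$. Hence

$$\overline D_i\le CkR\le C\sqrt k/\epsilon .$$

By (4), this is also at most $C\epsilon^{-2}$. The number of pieces is $\ell\le k^{3k}=n^{O(\log\log n)}$.

If (4) fails, then $\epsilon^{-2}\le C\sqrt{\log n}/\epsilon$, and the known $O(\epsilon^{-2})$ bound suffices. We include its short proof. In every slot send a combination of whole packets that is new to each receiver with a nonzero backlog. This is possible because $q\ge n$. The backlog is then a single-server queue. By (2) and the maximal inequality, it exceeds $x$ with probability at most $e^{-\epsilon(x-1)}$. By Wald's identity, a backlog $x$ empties in expected time at most $(x+2)/\epsilon$, and then all available packets are delivered. So $\overline D_i\le C\epsilon^{-2}$. ∎

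## Appendix C. Proof of Theorem 2

Consider any scheme with $\overline D<\infty$. Once the erasures and the common randomness are fixed, each $x[t]$ is a fixed function of $p^{A[t]}=(p_1,\dots,p_{A[t]})$. All entropies below are taken over the data alone, to base $|\mathcal A|$. They are therefore random variables depending on the erasures and the common randomness.

Let $x_i^t$ be the packets received by $i$ through slot $t$, and let $N_i[t]$ be their number. In the converse, the backlog and the *waste* are

$$Q_i[t]=A[t]-H(x_i^t)=H(p^{A[t]}\mid x_i^t),\qquad W_i[t]=N_i[t]-H(x_i^t).$$

The waste is nondecreasing, and

$$Q_i[t]=A[t]-N_i[t]+W_i[t].\tag{6}$$

Choose $i$ uniformly in $[n]$ and $s$ uniformly in $[t^*]$. Let $\overline{\mathbb E}$ and $\overline{\mathbb P}$ denote upper limits of expectations and probabilities as $t^*\to\infty$.

**Lemma 6.** *For every integer $T\ge1$,*

$$\overline{\mathbb E}\,Q_i[s]\le\overline D,\qquad \overline{\mathbb E}\,(W_i[s+T]-W_i[s])=\epsilon T,$$

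$$\overline{\mathbb P}\big(p^{A[s]}\text{ is not delivered to }i\text{ by slot }s+T\big)\le2\overline D/T.$$

*Proof.* See Appendix J. ∎

For $S\subseteq[T]$, define the *redundancy function* of the window after slot $s$ by

$$\kappa_s(S)=|S|-H\big((x[s+u])_{u\in S}\mid p^{A[s]}\big).$$

It vanishes at $\emptyset$, and adding an element raises it by a number in $[0,1]$. The same is true of $\lfloor\kappa_s\rfloor$. The next lemma says that delay much below $T$ requires the transmitter to choose among very many such functions.

**Lemma 7.** *There is $c_1=c_1(\gamma)>0$ with the following property. Let $1\le T\le c_1\epsilon^{-2}$. Suppose that all possible functions $\lfloor\kappa_s\rfloor$ lie in a fixed family of size at most $e^n$. Then $\overline D\ge T/100$.*

*Proof.* See Appendix K. ∎

The function $\lfloor\kappa_s\rfloor$ is determined by one bit for each nonempty $S$, namely the increment caused by the largest element of $S$. So there are at most $2^{2^T}$ possibilities. Take $T=\lfloor\min\{\log_2n,c_1\epsilon^{-2}\}\rfloor$. Lemma 7, or the bound $\overline D\ge1$ if $T=0$, gives

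$$\overline D\ge c\min\{\log n,\epsilon^{-2}\}.$$

Next take $T=\lceil\epsilon^{-2}\rceil$. By (6),

$$Q_i[s+T]\ge\big(\gamma T-(N_i[s+T]-N_i[s])-\epsilon T-1\big)^+ .$$

For small $\epsilon$, the central limit theorem shows that the right side has mean at least $c/\epsilon$. Lemma 6 gives $\overline D\ge c/\epsilon$. For the remaining $\epsilon$ this follows from $\overline D\ge1$. The two lower bounds together prove the theorem. ∎

## Appendix D. Proof of Theorem 3

Take the $\ell T$ coefficient vectors sent in the window, and delete the coordinates belonging to $p^{A[s]}$. The conditional entropy in $\kappa_s(S)$ is $1/\ell$ times the rank of the vectors sent in the slots of $S$. Thus $\kappa_s$ is determined by a representable matroid on $\ell T$ labelled elements.

Nelson [14, Theorem 1.1] proved that, for $N\ge12$, at most $2^{N^3/4}$ matroids on $[N]$ are representable over some field. Take $T=\lfloor\min\{n^{1/3}/\ell,c_1\epsilon^{-2}\}\rfloor$. If $T\ge12$, Lemma 7 applies. Otherwise the claim follows from $\overline D\ge1$. ∎

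## Appendix E. Proof for Lemma 1

Put $d=k^3$ and $\ell_0=\binom{d+k-2}{k-2}$. We first work with $\ell_0$ pieces per packet.

**Claim.** *For every family $\mathcal N$ of $h$-subsets of $[k]$ there is a subspace $Z$ such that:*

- *(a) $\Lambda_Z(B)=0$ for all $B\in\mathcal N$;*
- *(b) $\Lambda_Z(\emptyset)\ge h-1$;*
- *(c) $\Lambda_Z(B)\ge\delta$ for every $h$-set $B$ with $|B\setminus B'|\ge b$ for all $B'\in\mathcal N$.*

If $\mathcal N$ is empty, take $Z=0$. Otherwise let $\mathcal P_j$ be the space of homogeneous polynomials of degree $j$ in $z_1,\dots,z_k$. Identify $F_s$ with the span of the $\ell_0$ monomials of $\mathcal P_d$ that do not involve $z_s$. Write $z^B=\prod_{s\in B}z_s$, and define

$$P=\sum_{B\in\mathcal N}z^B,\qquad \Phi:\bigoplus_{s=1}^kF_s\to\mathcal P_d/P\mathcal P_{d-h},\quad(f_s)\mapsto\sum_sf_s,\qquad Z=\ker\Phi .$$

For an $h$-set $B$, let $E_B$ be the sum inside $\mathcal P_d$ of the spaces $F_s$, $s\in B$. It is spanned by the monomials not divisible by $z^B$. Division by $z^B$ therefore identifies $\mathcal P_d/E_B$ with $\mathcal P_{d-h}$. The cokernel of $\Phi|_{F_B}$ is $\mathcal P_d/(E_B+P\mathcal P_{d-h})$, so it equals the cokernel of

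$$\tau_B:\mathcal P_{d-h}\to\mathcal P_{d-h},\qquad z^u\mapsto\sum_{B'\in\mathcal N}z^uz^{B'}/z^B,$$

where terms with a negative exponent are dropped. Give $z^u$ the *weight* $\sum_{s\in B}u_s$. The term indexed by $B'$ lowers the weight by exactly $|B\setminus B'|$.

*Proof of (a).* If $B\in\mathcal N$, then $\tau_B$ is the identity plus a map that strictly lowers weight. It is therefore invertible, and $\Phi|_{F_B}$ is onto. This gives (a). It also shows that $\Phi$ is onto, so for every $S$,

$$\ell_0\Lambda_Z(S)=\dim\operatorname{coker}\Phi|_{F_S}.$$

*Proof of (b).* Since $P\ne0$, we have $\ell_0\Lambda_Z(\emptyset)=\dim\mathcal P_d-\dim\mathcal P_{d-h}=\dim E_B$ for any $h$-set $B$. Exactly $\ell_0(k-2)/(d+k-2)$ monomials of $\mathcal P_d$ avoid two given variables. By inclusion–exclusion,

$$\dim E_B\ge h\ell_0-\binom h2\frac{k-2}{d+k-2}\,\ell_0\ge(h-1)\ell_0 .$$

*Proof of (c).* Here, for every integer $y$, the map $\tau_B$ sends the span of monomials of weight at most $y$ into the span of those of weight at most $y-b$. Hence

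$$\dim\operatorname{coker}\tau_B=\dim\ker\tau_B\ge\#\{\text{monomials of }\mathcal P_{d-h}\text{ with weight in }(y-b,y]\}.\tag{7}$$

The total number of monomials is

$$\dim\mathcal P_{d-h}=\dim\mathcal P_d-\dim E_B\ge\Big(\frac{d+k-1}{k-1}-h\Big)\ell_0\ge k^2\ell_0 .$$

The weight of a uniformly random one is beta-binomial with parameters $(d-h;\,h,\,k-h)$. Its variance is

$$\frac{(d-h)(d-h+k)\,h(k-h)}{k^2(k+1)}\le\frac{d(d+k)}{4(k+1)}\le\frac{k^5}4 .$$

By Chebyshev's inequality, at least three quarters of the monomials have weight within $k^{5/2}$ of the mean. These weights are covered by at most $3k^{5/2}/b$ intervals $(y-b,y]$. For one of these intervals, the right side of (7) is at least

$$\frac34k^2\ell_0\cdot\frac b{3k^{5/2}}=\delta\ell_0 .$$

This proves the claim.

To obtain the upper bound $\delta+1$, split each packet into $k$ layers of $\ell_0$ pieces. We take $Z=Z_1\oplus\dots\oplus Z_k$, so that $\Lambda_Z=\frac1k\sum_j\Lambda_{Z_j}$, and choose the layers in order. Before layer $j$, call $i$ *unfinished* if $i\in I$ and $\frac1k\sum_{j'<j}\Lambda_{Z_{j'}}(B_i)<\delta$. Obtain $Z_j$ from the claim, with $\mathcal N$ the family of sets $B_i$ of all receivers that are not unfinished.

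This layer adds between $\delta/k$ and $1$ to the total of each unfinished receiver, and $0$ to every other total. After $k$ layers, the total lies in $[\delta,\delta+1]$ for $i\in I$ and is $0$ otherwise. Property (b) is preserved by averaging. ∎

## Appendix F. Proof for Lemma 2

Steps 1 and 2 replace $U$ by $U\oplus F$, and $V_i+G$ by $(V_i+G)\oplus(F_{S_i}+Z)$. So they raise $Y_i$ by $\Lambda_Z(S_i)$. They raise $Q_i$ by $k-|S_i|$. Step 3 lowers $Y_i$ by $g$, stopping at $0$. Step 4 leaves $V_i+G$ unchanged, and each packet received in it lowers $Q_i-Y_i$ by $1$, stopping at $0$. Together these give (1). ∎

## Appendix G. Proof for Lemma 3

Adding an element to $S$ lowers $\Lambda_Z(S)$ by a number in $[0,1]$. Since $S_i$ and $B_i$ are nested,

$$\Lambda_Z(B_i)-(|S_i|-h)^+\le\Lambda_Z(S_i)\le\Lambda_Z(B_i)+(h-|S_i|)^+.\tag{8}$$

Since $\Lambda_Z(\emptyset)\ge h-1$, we also have $\Lambda_Z(S_i)\ge(h-|S_i|)^+-1$. Thus $\zeta^0-1\le\zeta\le\zeta^0+\delta+1$ always, and $\zeta\le\zeta^0$ in an inactive round.

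Let $\mathcal G$ be the event that $i$ is isolated and $\big||S_i|-h\big|\le\delta/2$. It depends only on the current round's erasures. If the receiver is active and $\mathcal G$ occurs, then (8) gives $\zeta\ge\zeta^0+\delta/2$.

Put $v=\gamma(1-\gamma)$. We have

$$|B_i\setminus B_j|\ge|S_i\setminus S_j|-\big||S_i|-h\big|-\big||S_j|-h\big|,$$

and $|S_i\setminus S_j|$ is binomial with mean $vk$. For large $k$, the right side is at least $b$ whenever the three binomial variables are within $vk/8$ of their means. By (2), $i$ fails to be isolated with probability at most $6ne^{-v^2k/32}$. This tends to $0$ as $k_0\to\infty$, uniformly in $n\ge2$.

Since $\delta/\sqrt k\to v/8$, the central limit theorem now gives $\mathbb P(\mathcal G)\ge\pi_0$ for all large $k_0$, where $\pi_0>0$ depends only on $\gamma$. Set

$$g=\big\lceil\mathbb E(h-|S_i|)^++\pi_0\delta/4\big\rceil\le C\sqrt k .$$

Then $-\pi_0\delta/4-1\le\mathbb E\zeta^0\le-\pi_0\delta/4$. In an active round,

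$$\mathbb E_r\zeta\ge\mathbb E\zeta^0+\pi_0\delta/2-1\ge\pi_0\delta/4-2 .$$

The lemma follows with $a=\pi_0v/64$. ∎

## Appendix H. Proof for Lemma 4

Condition on the erasures before the epoch. Put

$$\psi_r=\exp\min\{\theta(X[r\wedge\sigma]-Q_0),\,M_0\}.$$

In an active round $X[r-1]<Q_0$, so $\psi_r\ge\psi_{r-1}\exp\min\{\theta\Delta[r],M_0\}$. By (5), $\mathbb E_r\psi_r\ge(1+\eta)\psi_{r-1}$. In an inactive round $\psi_r=\psi_{r-1}$. Since $\psi_r\le e^{M_0}$, summing over the epoch gives

$$\mathbb E\sum_r\mathbf 1_{\{\sigma\ge r\}}\psi_{r-1}\le e^{M_0}/\eta .$$

It follows that

$$\mathbb E\big[e^{\theta(X[\sigma]-Q_0)};\ \sigma<\infty\big]\le1+\sum_r\mathbb E\big[\mathbf 1_{\{\sigma\ge r\}}\psi_{r-1}e^{\theta\Delta[r]}\big]\le C,$$

where the term $1$ covers $\sigma=r_0$. After $\sigma$, the process $e^{\theta(X[r]-Q_0)}$ is a supermartingale by (5). The maximal inequality proves the first bound.

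If the epoch fails, all its rounds are active and $X[r_1]<Q_0$. By (5),

$$\mathbb E\big[e^{-\theta X[r_1]};\ \sigma\ge r_1\big]\le e^{-\eta(r_1-r_0)}.$$

Markov's inequality gives the second bound. ∎

## Appendix I. Proof for Lemma 5

Define $\widetilde Y[0]=0$ and $\widetilde Y[s]=(\widetilde Y[s-1]+\zeta^0[s])^+$, with no resets. By (5) and the maximal inequality, applied to the increments in reverse order, $\mathbb P(\widetilde Y[s]>x)\le e^{-\theta x}$.

Within an epoch,

$$Y[s]\le\max\{X[s]-\Xi(r_0,s],\ \widetilde Y[s]\}.$$

Indeed, $Y[s]$ equals the first term for $s\le\sigma$. For later $s$ the bound follows by induction from (1) and $\zeta\le\zeta^0$. Unrolling the recursion for $Q$ and using $X[s]\le Q_0+w$, we get

$$Q[r_1]\le\max\Big\{Q_0+w-\Xi(r_0,r_1],\ \max_{r_0<s\le r_1}\big(\widetilde Y[s]-\Xi(s,r_1]\big)\Big\}.$$

Let round $r$ close epoch $J$, and let $w_1,\dots,w_J$ be the overshoots so far. Iterating over epochs gives

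$$Q[r]\le\max_{0\le s\le r}\Big\{\widetilde Y[s]-\Xi(s,r]+\sum_{\text{epochs }J'\text{ inside }(s,r]}w_{J'}\Big\}.$$

The sum runs over the last $j$ epochs, for some $j\le(r-s)/R$. Hence $Q[r]\le M_1+M_2+M_3$, where

$$\begin{aligned}
M_1&=\max_{0\le s\le r}\big\{\tfrac23\mu(r-s)-\Xi(s,r]\big\},\\
M_2&=\max_{0\le s\le r}\big\{\widetilde Y[s]-\tfrac13\mu(r-s)\big\},\\
M_3&=\max_{0\le j\le J}\big\{w_{J-j+1}+\dots+w_J-\tfrac13\mu Rj\big\}.
\end{aligned}$$

It suffices to bound each tail by $Ce^{-c\epsilon x}$ for $x\ge1/\epsilon$.

*The term $M_1$.* A round has at most $2k/\lambda$ slots, so (2) gives $\mathbb Ee^{-\epsilon(\xi-\mathbb E\xi)}\le e^{\epsilon\mu/4}$. By (3) and the maximal inequality in reverse order, $\mathbb P(M_1>x)\le e^{-\epsilon(x-1)}$.

*The term $M_2$.* Put $y=1/(\epsilon\sqrt k)$, which is at least $1$ by (4). A union bound gives

$$\mathbb P(M_2>x)\le\frac{e^{-\theta x}}{1-e^{-\theta\mu/3}}\le Cy\,e^{-\beta y\epsilon x}\le Cy\,e^{-\beta y/2}e^{-\beta\epsilon x/2}\le Ce^{-\beta\epsilon x/2}.$$

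*The term $M_3$.* By Lemma 4, the conditional mean of $e^{\theta w/2}$, given all earlier epochs, is at most a constant $C_1$. Also $\theta\mu R/6\ge\beta K/6$. Take $K$ large enough that $C_1e^{-\beta K/6}\le1/2$. Then

$$\mathbb P(M_3>x)\le\sum_{j\ge1}2^{-j}e^{-\theta x/2}\le e^{-\beta\epsilon x/2}.\qquad∎$$

## Appendix J. Proof for Lemma 6

The backlog $Q_i[s]$ is at most the number of packets that have arrived but are not delivered. Therefore $\sum_{s\le t^*}Q_i[s]\le\sum_{m\le A[t^*]}D_{i,m}$, which gives the first bound.

The backlog changes by at most $1$ per slot, so the first bound forces $\mathbb EQ_i[t]=O(\sqrt t)$. Now average the increment of (6) over the windows $(s,s+T]$. The backlog terms telescope and vanish in the limit. What remains is $(\gamma-\lambda)T=\epsilon T$.

Finally, if $p^{A[s]}$ is not delivered by slot $s+T$, then $D_{i,A[s]}>T$. Each $m$ equals $A[s]$ for at most $2/\lambda$ values of $s$, and $A[t^*]\le\lambda t^*$. Markov's inequality gives the third bound. ∎

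## Appendix K. Proof for Lemma 7

Let $S_i\subseteq[T]$ be the reception set of receiver $i$ in the window after $s$. These $n$ sets are independent and identically distributed. Let $\mathcal K$ be the family of possible functions $\lfloor\kappa_s\rfloor$. For $f\in\mathcal K$, let $\bar f$ be its mean on a set with this distribution.

By (2), $\mathbb Ee^{|f(S_i)-\bar f|/\sqrt T}\le2e^{1/8}<e$ for each fixed $f$. Independence and Jensen's inequality give

$$\mathbb E\max_{f\in\mathcal K}\sum_{i=1}^n\frac{|f(S_i)-\bar f|}{\sqrt T}\le\log\big(|\mathcal K|e^n\big)\le2n .$$

Because of the maximum, this holds however the code depends on the erasures. Let $\bar\kappa_s$ be $\bar f$ for $f=\lfloor\kappa_s\rfloor$. It is random but common to all receivers, and

$$\overline{\mathbb E}\,|\kappa_s(S_i)-\bar\kappa_s|\le3\sqrt T.\tag{9}$$

If $p^{A[s]}$ is delivered to $i$ by slot $s+T$, then

$$H(x_i^{s+T})=H(p^{A[s]},x_i^{s+T})=A[s]+|S_i|-\kappa_s(S_i).$$

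By (6), this is equivalent to

$$Q_i[s]=\kappa_s(S_i)-(W_i[s+T]-W_i[s]).\tag{10}$$

Let $\Gamma$ be a large integer, chosen below, and set $c_1=\Gamma^{-2}$ and $T'=\Gamma T$. Then $\epsilon T\le\epsilon T'\le\sqrt T$. Suppose that $\overline D<T/100$. By (9), (10), Lemma 6 and Markov's inequality,

$$\overline{\mathbb P}\big(|Q_i[s]-\bar\kappa_s|>200\sqrt T\big)\le\frac1{50}+\frac4{200}=\frac1{25},$$

$$\overline{\mathbb P}\big(W_i[s+T']-W_i[s]>25\sqrt T\big)\le\frac1{25}.$$

Choose a uniformly random pair of distinct receivers $i,j$. Apply the first bound to both receivers at times $s$ and $s+T'$, and the second bound to both receivers. Outside events of total upper probability at most $6/25$, equation (6) shows that their numbers of receptions in $(s,s+T']$ differ by at most $825\sqrt T$.

These two numbers are independent binomial variables with parameters $(T',\gamma)$. Their difference takes any given value with probability at most $C/\sqrt{T'}$. It is therefore at most $825\sqrt T$ in absolute value with probability at most $C/\sqrt\Gamma$. Choose $\Gamma=\Gamma(\gamma)$ so that this is below $1/2$. This is a contradiction. ∎
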